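\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathbf e}
\newcommand{\tp}{\,{}^t}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Collisions of branch points and Thomae's formula]
{Collisions of branch points and Thomae's formula for triple coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Matsumoto and
Terasoma: Thomae's formula, with its absolute constant, for cyclic triple
coverings of $\PP^1$ with arbitrary branching indices. One local
computation, at a collision of two branch points of the same index, gives
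both the formula and the constant. We use neither the theorem of
Bershadsky--Radul and Nakayashiki nor the variational method behind it.
The proof works for every symplectic basis and determines the constant up
to sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(\Z+\Z\tau)$, $\operatorname{Im}\tau>0$, be the period lattice of
$dX/Y$ on an elliptic curve $Y^2=4X^3-g_2X-g_3$. The discriminant, the
period $L$ and Dedekind's function $\eta$ are related by the classical
formula
\begin{equation}\label{jacobi}
g_2^3-27g_3^2=(2\pi/L)^{12}\,\eta(\tau)^{24}.
\end{equation}

Thomae \cite{T} found relations of this kind among the branch points, the
periods and the theta constants of a hyperelliptic curve. For cyclic
coverings of $\PP^1$ with equal branching indices, they were discovered by
Bershadsky and Radul \cite{BR} and proved, up to a constant factor, by
Nakayashiki \cite{N}. His proof combines an algebraic expression of the
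Szeg\H{o} kernel, an identity of Fay, Rauch's variational formula and the
heat equation. This method is applied to other coverings in \cite{EG},
\cite{K}, \cite{KZ}; in \cite{EG} the constant is also computed for one
special family. The more elementary method of \cite{EF}, \cite{FZ} gives
ratios of theta constants, in which the periods do not appear.

For triple coverings with arbitrary branching indices, Matsumoto and
Terasoma \cite[Theorem 6.2]{MT} obtained the formula together with the sixth
power of its constant. They start from Nakayashiki's theorem, attach
symplectic bases to binary trees, follow these bases through stable
degenerations, and finish with a variant of the Chowla--Selberg formula.

In this paper, we prove their theorem directly. We divide one side of the
formula by the other, and correct the square of the quotient by an explicit
root of unity so that it does not depend on the symplectic basis. This gives
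a single-valued function $F$ of the branch points, which we may compute near
each collision in the most convenient basis; no trees are needed. If all the
indices are equal, then $F$ is bounded at collisions and homogeneous of
degree zero, hence constant. This observation takes the place of
Nakayashiki's theorem. The limits of $F$ at the same collisions then give
$F=1$ in all cases. Besides \eqref{jacobi}, we quote only textbook facts on
Riemann surfaces, theta series and removable singularities.

The collision that we use, the rule for merging two labels, and the passage
from equal indices to arbitrary ones are ideas of \cite{MT}; we prove all
that we need about them. Showing that a quotient is constant by extending it
over boundary divisors is a standard device for modular forms. Nakano
\cite{Na} has recently applied it to fourfold coverings with eight branch
points, starting from the known projective form of Thomae's formula for that
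family.

The paper is arranged in the following way. In Section 2, we fix notation and
express the characteristics by intersection numbers and winding numbers. In
Section 3, we define $F$ and show that it is independent of the basis. In
Section 4, we study a collision. In Section 5, we state and prove Thomae's
formula (Theorem \ref{main}). Section 6 treats the case of genus two.

\section{Triple coverings and their characteristics}

In this section, we introduce the objects in the formula, following
\cite{MT}. We write $\e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\omega=\e(1/3)$.

\subsection{Period matrices}
Let $m\ge2$, and let $X_m$ be the set of
$\lambda=(\lambda_1,\dots,\lambda_m)\in\CC^m$ with distinct coordinates. Fix
$a_1,\dots,a_m\in\{1,2\}$ whose sum is divisible by $3$, and put $b_i=3-a_i$.
If $a_i=1$, we call $\lambda_i$ white and put $\epsilon_i=1$. If $a_i=2$, we
call it black and put $\epsilon_i=-1$. Let $C$ be the compact Riemann surface
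defined by
\[
y_1^3=\prod_i(x-\lambda_i)^{a_i},\qquad
y_2^3=\prod_i(x-\lambda_i)^{b_i},\qquad
y_1y_2=\prod_i(x-\lambda_i),
\]
and let $R_i\in C$ be the point over $\lambda_i$. The genus is $g=m-2$. Put
$d_1=\frac13\sum a_i-1$ and $d_2=\frac13\sum b_i-1$, so that $d_1+d_2=g$. The
forms
\begin{equation}\label{forms}
\frac{x^{j-1}dx}{y_1}\quad(1\le j\le d_1),\qquad
\frac{x^{j-1}dx}{y_2}\quad(1\le j\le d_2)
\end{equation}
are a basis $\varphi_1,\dots,\varphi_g$ of the holomorphic differentials.

The automorphism $\rho:(x,y_1,y_2)\mapsto(x,\omega y_1,\omega^2y_2)$ preserves
the intersection form, and $1+\rho+\rho^2=0$ on $H_1(C,\Z)$ because the
quotient curve is rational. Hence
\begin{equation}\label{polar}
\gamma\cdot\rho\delta+\delta\cdot\rho\gamma
=\gamma\cdot(\rho-\rho^2)\delta\equiv\gamma\cdot\delta\pmod 2 .
\end{equation}
A basis $\{A_v,B_v\}_{v=1,\dots,g}$ of $H_1(C,\Z)$ is symplectic if
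$A_v\cdot A_{v'}=B_v\cdot B_{v'}=0$ and $A_v\cdot B_{v'}=-\delta_{vv'}$. For
such a basis we put
\[
P_A=\Big(\int_{A_v}\varphi_j\Big)_{v,j},\qquad
P_B=\Big(\int_{B_v}\varphi_j\Big)_{v,j},\qquad \tau=P_AP_B^{-1}.
\]
Then $\tau$ is symmetric and $\operatorname{Im}\tau>0$. We identify a pair
$(\alpha,\beta)$ of row vectors in $\Q^g$ with
$\sum_v(\alpha_vA_v+\beta_vB_v)$, and put
\[
\vartheta(\tau)[\alpha,\beta](z)=\sum_{n\in\Z^g}
\e\big(\tfrac12(n+\alpha)\tau\tp(n+\alpha)+(n+\alpha)\tp(z+\beta)\big).
\]
We omit $z$ when $z=0$. The theta constant $\vartheta(\tau)[\alpha,\beta]$ is
unchanged by $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. For
$\alpha,\beta\in\frac16\Z^g$, its sixth power depends only on $\alpha,\beta$
modulo $\Z^g$. If $g=0$, the theta constant and $\det P_B$ are $1$.

\subsection{The characteristic $\Lambda+\varrho$}
We give each branch point a label $k_i\in\mathbb F_3$.

\begin{definition}
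The labels are equi-distributed if the integer $\sum_{i:\,k_i=r}\epsilon_i$ is
the same for all $r\in\mathbb F_3$. In this case we call
$T=(a_i,k_i)_{1\le i\le m}$ a type, and define its difference product by
\[
\Delta=\prod_{i<j}(\lambda_i-\lambda_j)^{e_{ij}},\qquad
\begin{array}{c|cc}
e_{ij}&k_i=k_j&k_i\ne k_j\\ \hline
a_i=a_j&3&1\\
a_i\ne a_j&0&2
\end{array}
\]
\end{definition}

For a type we have $\sum\epsilon_ik_i=0$ in $\mathbb F_3$. Lift the labels to
integers with $\sum\epsilon_ik_i=0$, take a $1$-chain $c$ with
$\partial c=\sum\epsilon_ik_iR_i$, and put
\[
\Lambda=\tfrac13(1-\rho)^2c\in H_1(C,\Q/\Z).
\]
This is the class written $\sum k_ie_i$ in \cite[\S3.3]{MT}. Indeed, that class
is defined as $\frac13(1-\rho)\sum k_i\gamma_i$, where $\gamma_i$ lifts a loop
around $\lambda_i$; shrinking the loop turns $\epsilon_i\gamma_i$ into
$(1-\rho)c_i$, with $c_i$ a path from a common base point to $R_i$.

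Let $Q$ be a divisor supported on the points $R_i$ such that $2Q$ is
canonical, for example $\sum_iR_i-3R_1$. By Riemann's theorem
\cite[Chapter VI]{FK}, there is a half period $\varrho$, the Riemann constant,
such that $\vartheta(\tau)[0,0](z)$ has multiplicity $h^0(Q+\xi)$ at
$z=\varrho+\xi$ for every point $\xi$ of the Jacobian. We regard $\varrho$ as
an element of $H_1(C,\Q/\Z)$. The next lemma shows in particular that
$\Lambda+\varrho$ does not depend on our choices.

We represent homology classes by cycles $\gamma$ lying over
$\CC-\{\lambda_1,\dots,\lambda_m\}$. Let $n_i(\gamma)$ be the winding number of
$x(\gamma)$ around $\lambda_i$, and put
\begin{equation}\label{psi}
\psi(\gamma)=\frac12\,\gamma\cdot\rho\gamma
+\frac13\sum_i\epsilon_ik_i\,n_i(\gamma)\ \in\ \tfrac16\Z/\Z .
\end{equation}

\begin{lemma}\label{char}
The function $\psi$ is well defined on $H_1(C,\Z)$, and
\begin{equation}\label{semi}
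\psi(\gamma+\delta)=\psi(\gamma)+\psi(\delta)+\tfrac12\,\gamma\cdot\delta .
\end{equation}
In every symplectic basis, $\Lambda+\varrho=(\alpha,\beta)$ with
$\alpha_v\equiv\psi(B_v)$ and $\beta_v\equiv-\psi(A_v)$ modulo $\Z$.
\end{lemma}

\begin{proof}
Since $(1-\rho)^2=1+\rho+\rho^2-3\rho$, we have
\[
\gamma\cdot(1-\rho)^2c\equiv\gamma\cdot(1+\rho+\rho^2)c
=x(\gamma)\cdot x(c)=\sum_i\epsilon_ik_i\,n_i(\gamma)\pmod 3 .
\]
So the second term of \eqref{psi} is $\gamma\cdot\Lambda$. Thus $\psi$ is well
defined, and \eqref{semi} follows from \eqref{polar}.

Next we use the quadratic form $q(\gamma)=h^0(Q+\gamma/2)-h^0(Q)\bmod 2$ of
Riemann and Mumford \cite{Mu}. A theta function with half-integral
characteristic $(\alpha,\beta)$ has the parity of $4\alpha\tp\beta$. Writing
$2\varrho=(r',r'')$ and $\gamma=(n',n'')$, we therefore get
$q(\gamma)\equiv n'\tp n''+r'\tp n''+r''\tp n'$. Hence
$q(\gamma+\delta)\equiv q(\gamma)+q(\delta)+\gamma\cdot\delta$, and
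$\frac12q(\gamma)=\gamma\cdot\varrho$ if $\gamma$ is a member of the basis.
As $\rho$ fixes $Q$, it preserves $q$, so
\[
q(\gamma)=q(\rho^2\gamma)=q(\gamma+\rho\gamma)\equiv\gamma\cdot\rho\gamma .
\]
Thus $\psi(\gamma)=\gamma\cdot(\Lambda+\varrho)$ for $\gamma=A_v,B_v$, which
is the last assertion.
\end{proof}

\section{Changes of the symplectic basis}

In this section, we attach to each type $T$ a holomorphic function on $X_m$.
For a symplectic basis, write $\Lambda+\varrho=(\alpha,\beta)$ and put
\begin{equation}\label{numu}
\nu=d_1+\sum_vA_v\cdot\rho B_v,\qquad
\mu=\frac{\sqrt{-1}}{3^{3/2}(2\pi)^6},
\end{equation}
\[
F_T(\lambda)=
\frac{(-1)^\nu\,\e(-6\alpha\tp\beta)\,\vartheta(\tau)[\alpha,\beta]^{12}}
{\mu^g\,\Delta^2\,\det(P_B)^6}.
\]
This depends only on $\alpha,\beta$ modulo $\Z^g$. The sign $(-1)^\nu$ is
modeled on Dickson's invariant, whose connection with the multiplier of
$\vartheta^4$ is well known (cf.\ \cite{JM}).

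\begin{proposition}\label{invariance}
The value $F_T(\lambda)$ does not depend on the symplectic basis, and $F_T$ is
holomorphic on $X_m$. It is unchanged if we renumber the branch points,
translate them, or exchange the two colors.
\end{proposition}

\begin{proof}
The group $Sp_{2g}(\Z)$ is generated by the substitutions
$(A,B)\mapsto(A+SB,B)$, with $S$ integral and symmetric, and
$(A,B)\mapsto(-B,A)$; see \cite[\S3]{Kl}.

The first substitution fixes $P_B$ and $\alpha$ and replaces $\tau$ by
$\tau+S$. By \eqref{semi}, it replaces $\beta$ by $\beta-\alpha S-\frac12S_0$,
where $S_0$ is the diagonal of $S$. Since $nS\tp n\equiv n\tp S_0\pmod2$, every
term of the theta series is multiplied by
$\e(-\frac12\alpha S\tp\alpha-\frac12\alpha\tp S_0)$. So
$\e(-6\alpha\tp\beta)\vartheta^{12}$ is multiplied by
\[
\e(3\alpha\tp S_0)=(-1)^{\sum_vS_{vv}\,B_v\cdot\rho B_v}.
\]
On the other hand, $\nu$ increases by $\sum S_{vv'}\,B_{v'}\cdot\rho B_v$. The
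terms with $v\ne v'$ cancel in pairs modulo $2$ by \eqref{polar}. Hence $F_T$
is unchanged.

The second substitution replaces $(\tau,P_B,\alpha,\beta)$ by
$(-\tau^{-1},\tau P_B,-\beta,\alpha)$. Poisson summation gives
\[
\vartheta(-\tau^{-1})[-\beta,\alpha]
=\det(-\sqrt{-1}\,\tau)^{1/2}\,\e(-\alpha\tp\beta)\,
\vartheta(\tau)[\alpha,\beta].
\]
So $\e(-6\alpha\tp\beta)\vartheta^{12}$ is multiplied by $(-1)^g\det(\tau)^6$.
By \eqref{polar}, $\nu$ changes by $g$ modulo $2$. Again $F_T$ is unchanged.

Under a small motion of $\lambda$ we may keep the projections of the cycles
fixed. Then $\alpha,\beta,\nu$ are constant and the periods are holomorphic, so
$F_T$ is holomorphic. A renumbering changes at most the sign of $\Delta$. A
translation changes \eqref{forms} by a unipotent matrix. The exchange of colors
permutes the forms \eqref{forms} and replaces $(\rho,\psi,d_1)$ by
$(\rho^2,-\psi,d_2)$. It preserves the parity of $\nu$, because
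$A_v\cdot\rho^2B_v=1-A_v\cdot\rho B_v$ and $d_1+d_2=g$.
\end{proof}

\section{Collision of two branch points}

In this section, we study $F_T$ when two branch points of the same color come
together. We begin with the elliptic curve which splits off.

\subsection{The elliptic curve}\label{elliptic}
Let $E$ be the curve $w^3=u(u-1)$, with $\rho(u,w)=(u,\omega w)$. Let $I$ be
the lift of $[0,1]$ on which $w$ is real. The complement of the point over
$u=\infty$ has $I\cup\rho I\cup\rho^2I$ as a deformation retract, so
\[
B_1=(1-\rho)I,\qquad A_1=\rho B_1
\]
form a basis of $H_1(E,\Z)$. The periods of $du/w^2$ along them are
$\Omega=(1-\omega)\int_Idu/w^2$ and $\omega\Omega$. So the basis is symplectic,
with normalized period $\omega$. We represent $B_1$ by a lift of a figure eight
with winding numbers $-1$ around $0$ and $1$ around $1$.

\begin{lemma}\label{genusone}
We have $\e(\frac16)\,\vartheta(\omega)[\frac16,-\frac16]^{12}=\mu\,\Omega^6$.
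\end{lemma}

\begin{proof}
We use Euler's identity
\[
\eta(\tau)=\e(\tfrac{\tau}{24})\prod_{n\ge1}(1-\e(n\tau))
=\sum_{n\in\Z}(-1)^n\e\big(\tfrac32(n+\tfrac16)^2\tau\big)
\]
and the rules $\eta(\tau+1)^{12}=-\eta(\tau)^{12}$,
$\eta(-1/\tau)^{12}=-\tau^6\eta(\tau)^{12}$. For these rules and
\eqref{jacobi}, see \cite[Chapter 3]{A}. A termwise comparison gives
$\eta(\frac{\omega+2}3)=\e(\frac1{18})\,\vartheta(\omega)[\frac16,-\frac16]$.
Since $\frac{\omega+2}3=\frac{-1}{\omega-1}$ and $(\omega-1)^6=-27$, we get
\[
\e(\tfrac16)\,\vartheta(\omega)[\tfrac16,-\tfrac16]^{12}
=-\eta(\tfrac{\omega+2}3)^{12}=27\,\eta(\omega)^{12}.
\]
With $Y=2u-1$, the curve $E$ is $Y^2=4w^3+1$, and $du/w^2=3\,dw/Y$. So
\eqref{jacobi} reads $-27=(6\pi/\Omega)^{12}\eta(\omega)^{24}$, that is,
$27\,\eta(\omega)^{12}/\Omega^6=\pm\mu$. The product formula shows that
$\eta(\omega)^{12}$ is a positive multiple of $-\sqrt{-1}$, and $\Omega^6<0$.
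Hence the sign is $+$.
\end{proof}

\subsection{The limit of $F_T$}
Let $T$ be a type with $a_1=a_2$ and $k_1\ne k_2$. We replace
$\lambda_1,\lambda_2$ by one point $\lambda_0$ of the other color, whose label
is the third element $k_0=-k_1-k_2$ of $\mathbb F_3$. Each of the three sums
$\sum_{i:\,k_i=r}\epsilon_i$ changes by $-\epsilon_1$, so the result is a type
$T'$. We say that $T'$ is obtained from $T$ by \emph{merging}.

\begin{proposition}\label{collision}
Let $T$ be a type with $a_1=a_2$. Let
$\lambda'=(\lambda_0,\lambda_3,\dots,\lambda_m)\in X_{m-1}$, and put
$\lambda^*=(\lambda_0,\lambda_0,\lambda_3,\dots,\lambda_m)$.
\begin{enumerate}
\item If $k_1=k_2$, then $F_T$ is bounded near $\lambda^*$.
\item If $k_1\ne k_2$, then $F_T(\lambda)\to F_{T'}(\lambda')$ as
$\lambda\to\lambda^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{invariance}, we may assume that $a_1=a_2=1$,
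$\lambda_0=\lambda_1=0$ and $\lambda_2=s^3$ with $s$ small. We let
$\lambda_3,\dots,\lambda_m$ vary in small neighborhoods, away from a fixed
closed disc $D$ centered at $0$. Below, ``holomorphic'' means holomorphic in
$(s,\lambda_3,\dots,\lambda_m)$, the value $s=0$ included. Put
\[
f_1=\prod_{i\ge3}(x-\lambda_i)^{a_i},\qquad
f_2=\prod_{i\ge3}(x-\lambda_i)^{b_i}.
\]
Let $C'$ be the covering with ${y_1'}^3=x^2f_1$ and ${y_2'}^3=xf_2$. We mark
its data by primes; thus $d_1'=d_1$ and $d_2'=d_2-1$.

\emph{The basis.} For $s\ne0$, we identify the part of $C$ over $D$ with the
complement of a disc in $E$, and the rest of $C$ with the complement of a disc
in $C'$, by
\begin{align}
&x=s^3u,\quad y_1=s^2wf_1(x)^{1/3},\quad y_2=s^4w^2f_2(x)^{1/3}
&&(x\in D),\label{inside}\\
&y_1=y_1'\,(1-s^3/x)^{1/3},\quad y_2=xy_2'\,(1-s^3/x)^{2/3}
&&(x\notin D).\label{outside}
\end{align}
Here the cube roots on $D$ are fixed so that their product is
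$\prod_{i\ge3}(x-\lambda_i)$, and the powers in \eqref{outside} are binomial
series. Both maps commute with $\rho$, and they exhibit $C$ as a connected sum
of $E$ and $C'$. So the cycles $A_1,B_1$ of \S\ref{elliptic}, together with a
symplectic basis $\{A_v,B_v\}_{v\ge2}$ of $C'$ lying over $\CC-D$, form a
symplectic basis of $C$.

We have $\nu=\nu'$, since $A_1\cdot\rho B_1=0$. By Lemma \ref{char}, the
characteristic $(\alpha,\beta)$ is constant, and
\begin{equation}\label{alpha1}
\alpha_1\equiv-\beta_1\equiv\tfrac12+\tfrac13(k_2-k_1).
\end{equation}
Let $(\alpha',\beta')$ denote its remaining components. Cycles over $\CC-D$
have $n_1=n_2=n_0$. In case (2) we have
$\epsilon_1k_1+\epsilon_2k_2=\epsilon_0k_0$, so $(\alpha',\beta')$ is the
characteristic of $T'$.

\emph{The periods.} On $A_1$ and $B_1$, the substitution \eqref{inside} gives
\[
\frac{x^{j-1}dx}{y_1}=s^{3j-2}\frac{u^{j-1}du}{w\,f_1(s^3u)^{1/3}},\qquad
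\frac{x^{j-1}dx}{y_2}=s^{3j-4}\frac{u^{j-1}du}{w^2f_2(s^3u)^{1/3}} .
\]
The exponent of $s$ is positive, except for $dx/y_2$, where it is $-1$. On the
other cycles all the forms are holomorphic by \eqref{outside}, and at $s=0$
those different from $dx/y_2$ become exactly the basis \eqref{forms} of $C'$.
Multiply the column of $dx/y_2$ by $s$ and move it to the first place. Then
$P_A$ and $P_B$ become holomorphic matrices, whose values at $s=0$ are
\[
\begin{pmatrix}\omega\,\Omega f_2(0)^{-1/3}&0\\0&P_A'\end{pmatrix},\qquad
\begin{pmatrix}\Omega f_2(0)^{-1/3}&0\\0&P_B'\end{pmatrix}.
\]
Hence $\tau$ is holomorphic, with value $\operatorname{diag}(\omega,\tau')$ at
$s=0$. It follows that $s^6\det(P_B)^6$ and $\vartheta(\tau)[\alpha,\beta]$ are
holomorphic, with
\begin{align}
s^6\det(P_B)^6\,\big|_{s=0}&=\Omega^6f_2(0)^{-2}\det(P_B')^6\ne0,
\label{limdet}\\
\vartheta(\tau)[\alpha,\beta]\,\big|_{s=0}
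&=\vartheta(\omega)[\alpha_1,\beta_1]\;\vartheta(\tau')[\alpha',\beta'].
\label{limtheta}
\end{align}

(1) By \eqref{alpha1}, $(\alpha_1,\beta_1)$ is the odd characteristic
$(\frac12,\frac12)$. So \eqref{limtheta} vanishes, and
$\vartheta(\tau)[\alpha,\beta]^{12}$ is divisible by $s^{12}$. Since
$e_{12}=3$, the product $\Delta^2\det(P_B)^6$ is $s^{18-6}=s^{12}$ times a
holomorphic function without zeros. Hence $F_T$ is bounded.

(2) Now $e_{12}=1$, and $e_{1j}+e_{2j}=e_{0j}+b_j$ for $j\ge3$. Indeed, in the
four possible cases this equality reads
\[
\begin{array}{c|cc}
&k_j=k_0&k_j\ne k_0\\ \hline
\lambda_j\text{ white}&1+1=0+2&3+1=2+2\\
\lambda_j\text{ black}&2+2=3+1&0+2=1+1
\end{array}
\]
Therefore $s^{-6}\Delta^2\to f_2(0)^2{\Delta'}^2$. By \eqref{alpha1}, we have
$(\alpha_1,\beta_1)\equiv\pm(\frac16,-\frac16)$. Now \eqref{limdet},
\eqref{limtheta} and Lemma \ref{genusone} give
\[
F_T(\lambda)\longrightarrow
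\frac{\e(\frac16)\,\vartheta(\omega)[\frac16,-\frac16]^{12}}{\mu\,\Omega^6}\,
F_{T'}(\lambda')=F_{T'}(\lambda').\qedhere
\]
\end{proof}

\section{Thomae's formula and its constant}

We can now state the formula for arbitrary branching indices. We put
\[
\kappa=\Big((2\pi)^3\,3^{3/4}\exp\frac{11\pi\sqrt{-1}}{12}\Big)^{-1},
\qquad\text{so that}\qquad \kappa^2=\e(-\tfrac16)\,\mu .
\]

\begin{theorem}\label{main}
Let $C$ be a cyclic triple covering as in Section 2, and let $\Lambda$ and
$\Delta$ be given by equi-distributed labels.
\begin{enumerate}
\item For every symplectic basis, with $\Lambda+\varrho=(\alpha,\beta)$ and
$\nu,\mu$ as in \eqref{numu}, we have
\[
\vartheta(\tau)[\Lambda+\varrho]^{12}
=(-1)^\nu\,\e(6\alpha\tp\beta)\,\mu^g\,\Delta^2\det(P_B)^6 .
\]
\item Suppose that, for each $v$, either $B_v=\rho A_v$ or $B_v=\rho^2A_v$. Let
$N(\Lambda)$ be the number of $v$ for which the coefficient of $A_v$ in
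$\Lambda$ is zero in $\Q/\Z$. Then
\[
\vartheta(\tau)[\Lambda+\varrho]^6=\pm\kappa_\Lambda\,\Delta\,\det(P_B)^3,
\qquad \kappa_\Lambda=\omega^{N(\Lambda)}\kappa^g .
\]
In particular, $\kappa_\Lambda$ does not depend on the branch points, and
$\kappa_\Lambda^6=\kappa^{6g}$ for every $\Lambda$.
\end{enumerate}
\end{theorem}

The symplectic basis attached in \cite{MT} to a marked binary tree is indexed
by the inner vertices, so $g$ is the total number of white and black inner
vertices. Its cycle $B_v$ is by definition $\rho A_v$ or $\rho^2A_v$. Hence (2)
contains both assertions of \cite[Theorem 6.2]{MT}.

\begin{proof}
(1) We have to show that $F_T=1$ for every type $T$. Let $W_n$ ($n\ge1$) be the
type with $3n$ white points, $n$ of each label.

We first show that $F=F_{W_n}$ is constant. As all points have the same color,
Proposition \ref{collision} shows that $F$ is bounded near every point of
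$\CC^{3n}$ which lies on exactly one hyperplane $\lambda_i=\lambda_j$. By
Riemann's extension theorem, $F$ extends holomorphically over these points. The
remaining set has codimension two, so $F$ extends to $\CC^{3n}$ by Hartogs'
theorem (for both, see \cite[Chapter 7, \S1]{GR}). For $r>0$, the map
$(x,y_1)\mapsto(rx,r^ny_1)$ identifies the curves at $\lambda$ and $r\lambda$.
It preserves $\tau,\alpha,\beta,\nu$, and it multiplies the columns of $P_B$ by
$r^{j-n}$ ($1\le j<n$) and $r^{j-2n}$ ($1\le j<2n$). So $\det P_B$ is
homogeneous of degree $-\binom n2-\binom{2n}2$, while
\[
\deg\Delta=9\binom n2+3n^2=3\binom n2+3\binom{2n}2 .
\]
Hence $F(r\lambda)=F(\lambda)$. Letting $r\to0$, we get $F(\lambda)=F(0)$.

By Proposition \ref{collision} (2), if $F_T$ is constant and $T'$ is obtained
from $T$ by merging, then $F_{T'}$ is the same constant. We apply this three
times.

One merging turns $W_1$ into a type with one white and one black point of the
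same label. There $g=\nu=0$ and $\Delta=1$. So $F_{W_1}=1$.

For $n\ge2$, merge two white points labeled $0,1$, then two white points
labeled $0,2$, and then the two resulting black points, which are labeled
$2,1$. This turns $W_n$ into $W_{n-1}$. So $F_{W_n}=1$ for all $n$.

Finally, given any type $T$, replace each black point labeled $k$ by two white
points labeled $k+1$ and $k-1$. The new labels are equi-distributed and all
points are white, so we obtain some $W_n$. Mergings lead from it back to $T$.
So $F_T=1$.

(2) We evaluate the roots of unity in (1). Let $V_l=\{v\mid B_v=\rho^lA_v\}$
for $l=1,2$. Then $A_v\cdot\rho B_v$ is $1$ on $V_1$ and $0$ on $V_2$, so
$\nu=d_1+\#V_1$. Let $\varphi\ne0$ be a linear combination of the $d_l$ forms
in \eqref{forms} with denominator $y_l$. For $v\notin V_l$ we have
$\int_{A_v}\varphi=\omega^2\int_{B_v}\varphi$, so these $v$ contribute
nonpositive terms to Riemann's inequality
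\[
\sum_v\operatorname{Im}\Big(\int_{A_v}\varphi\cdot
\overline{\int_{B_v}\varphi}\,\Big)>0 .
\]
Thus $\varphi\mapsto(\int_{B_v}\varphi)_{v\in V_l}$ is injective, and
$d_l\le\#V_l$. Since $d_1+d_2=g$, equality holds, and $\nu$ is even.

As $\psi$ is $\rho$-invariant, we have $\beta\equiv-\alpha$. As
$B_v\cdot\rho B_v=\pm1$, we have $\alpha_v\equiv\frac12+B_v\cdot\Lambda$. So
$\alpha_v\equiv\frac12$ for $N(\Lambda)$ indices $v$, and
$\alpha_v\equiv\pm\frac16$ for the others. The factor $\e(-6\alpha_v^2)$ is
$-1=\omega^2\e(-\frac16)$ in the first case and $\e(-\frac16)$ in the second.
Therefore
\[
(-1)^\nu\,\e(6\alpha\tp\beta)\,\mu^g=\omega^{2N(\Lambda)}\kappa^{2g},
\]
and (2) follows from (1) by taking square roots.
\end{proof}

\section{An example of genus two}

Let $(a_1,\dots,a_4)=(2,2,1,1)$, and let $\lambda_1<\dots<\lambda_4$ be real.
As in \S\ref{elliptic}, lifts of figure eights around $\lambda_1,\lambda_2$ and
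around $\lambda_3,\lambda_4$ give a symplectic basis to which Theorem
\ref{main} (2) applies. For the labels $(-1,1,1,-1)$ we have $N(\Lambda)=0$,
and
\[
\vartheta(\tau)[\Lambda+\varrho]^6
=\pm\frac{\e(1/12)}{3\sqrt3\,(2\pi)^6}\,
(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)
(\lambda_1-\lambda_3)^2(\lambda_2-\lambda_4)^2\det(P_B)^3 .
\]
This agrees with the example in \cite[\S7]{MT}. For the labels $(0,0,0,0)$ we
have $\Lambda=0$ and $N(\Lambda)=2$. The constant acquires the factor
$\omega^2$, and we obtain
\[
\vartheta(\tau)[\tfrac12,\tfrac12,\tfrac12,\tfrac12]^6
=\pm\frac{\sqrt{-1}}{3\sqrt3\,(2\pi)^6}\,
(\lambda_1-\lambda_2)^3(\lambda_3-\lambda_4)^3\det(P_B)^3 .
\]

\end{document}
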